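\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Fourier--Fej\'er fixed-point approximation\\ for self-consistent transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahsoun, Froyland and Phalempin discretised the self-consistent transfer operator of weakly coupled expanding circle maps with the Fej\'er kernel. They showed that the discrete fixed points converge at rate $\log N/N$, that sequential iteration finds them exponentially fast, and that Newton's method finds them quadratically. We give a short, self-contained proof of all three results from one contraction inequality. The inequality is written in a norm that every transfer operator of the family contracts in one step, and that Fej\'er convolution does not increase. The proof applies at every discretisation order $N$ and improves the approximation rate to the optimal $1/N$.
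\end{abstract}

\section{Introduction}

The state of an infinite population of mean-field coupled maps is a probability density, which evolves under a nonlinear map called the self-consistent transfer operator. For weakly coupled expanding maps this operator has a unique regular fixed point, and the fixed point attracts exponentially; see \cite{keller,ST,galatolo} and the survey \cite{tanzi}. To compute it, Bahsoun, Froyland and Phalempin \cite{BFP} composed the operator with Fej\'er convolution, a discretisation used earlier for linear transfer operators \cite{FGQ,CF}. Their main results \cite[Theorems 2.1--2.3]{BFP} concern the discretisation error, sequential iteration and Newton iteration.

The proofs in \cite{BFP} take as input the loss of memory and exponential stability of the undiscretised system. Loss of memory is transferred to the discretisation by perturbation for large $N$, and the nonlinearity is then controlled by recursions along orbits. Newton's method is treated separately, using expansions in Sobolev norms, the spectral stability theorem of Keller and Liverani \cite{KL}, and convergence theorems in Banach spaces.

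We avoid these steps by a choice of norm. Write a zero-mean function as the difference of two log-Lipschitz functions, and measure it by the least mass with which this can be done. Each transfer operator reduces that mass by a fixed factor. Convolution with a probability kernel cannot increase it, so the discretisation need not be treated as a small perturbation. This gives a one-step inequality for the nonlinear operator, Lemma \ref{lem:key}. Applying the inequality to approximate fixed points proves Theorem \ref{thm:approx}, and iterating it proves Theorem \ref{thm:seq}; both are done in Section \ref{sec:proofs}. In Section \ref{sec:newton} we differentiate it at the fixed point to get the invertibility needed for Newton's method, Theorem \ref{thm:newton}. The required smoothness is visible from an integral formula for the discretised operator. Beyond calculus and elementary Fourier series, we use only the theorems of Brouwer and Arzel\`a--Ascoli.

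The ingredients have precedents. Subtracting a constant from a log-Lipschitz density, as in Lemma \ref{lem:cone}, is the coupling step of Korepanov, Kosloff and Melbourne \cite[Section 3]{KKM}; see also Zweim\"uller \cite{zwei}. Our norm is, up to a factor, the base norm of a cone, in which the Doeblin--Dobrushin contraction argument is well known \cite{GQ}. The closest results for self-consistent operators are those of S\'elley and Tanzi \cite{ST} and Castorrini, Galatolo and Tanzi \cite{CGT}, who obtain contraction in the Hilbert metric of the same cone, and of Ekstroem, Tanzi and Tenaglia \cite[Lemma 5.1]{ETT}, who obtain one-step contraction of $\|f'-h'\|_1$ when expansion dominates distortion. The two-term splitting and the test-function computation in Lemma \ref{lem:key} are standard; compare \cite{ETT,CGT}. Bounding distances by residuals follows Palais \cite{palais}. Our contribution is to combine these ideas into a single proof of the three theorems of \cite{BFP}.

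\section{Summary of the main results}

We fix the setting of \cite{BFP} in \S\ref{sec:setting} and state the three theorems in \S\ref{sec:scheme}.

\subsection{The self-consistent transfer operator}\label{sec:setting}

Let $\mathbb S^1=\mathbb R/\mathbb Z$ and let $\cD_1$ be the set of probability densities on $\mathbb S^1$. Functions are real-valued, except for the Fourier modes $e_k(x)=e^{2\pi ikx}$. We use the norms $\|u\|_{W^{j,1}}=\sum_{i=0}^j\|u^{(i)}\|_1$ and $\|u\|_{C^j}=\sum_{i=0}^j\|u^{(i)}\|_\infty$. In particular $\|u\|_{W^{1,1}}\le\|u\|_{C^1}$, and $W^{2,1}\subset C^1$.

Take a $C^5$ circle map $T$ with $\min|T'|>1$ and a kernel $g\in C^5(\mathbb S^1\times\mathbb S^1)$. The coupled map in state $f$ is
\[
T_{\eps,f}(x)=T(x)+\eps\int g(T(x),y)f(y)\,dy \pmod 1 .
\]
Fix $\eps_0^*>0$, $\lambda\in(0,1)$ and $C_0$ such that
\begin{equation}\label{eq:standing}
|T_{\eps,f}'|\ge\lambda^{-1},\qquad |T_{\eps,f}^{(j)}|\le C_0\quad(1\le j\le5)
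\end{equation}
whenever $\eps\in[0,\eps_0^*]$ and $f\in\cD_1$. This is possible for every small $\eps_0^*$, and $\eps$ always lies in this range. The letter $C$ denotes constants depending only on $T,g,\lambda,C_0$.

The transfer operator of $T_{\eps,f}$ is
\[
\cL_fv(x)=\sum_{T_{\eps,f}(y)=x}\frac{v(y)}{|T_{\eps,f}'(y)|},
\qquad\text{so that}\qquad
\int\varphi\,\cL_fv=\int(\varphi\circ T_{\eps,f})\,v .
\]
It is positive, preserves integrals and does not increase the $L^1$ norm. The self-consistent transfer operator is $\tL_\eps(h)=\cL_hh$, for $h\in\cD_1$. Finally, put
\[
B_K=\{h\in\cD_1\cap W^{2,1}:\|h\|_{W^{2,1}}\le K\},
\]
where $K>M$ is fixed and $M=M(\lambda,C_0)$ is the constant in \eqref{eq:apriori}.

\subsection{Approximation scheme and convergence results}\label{sec:scheme}

The Fej\'er kernel $K_N=\sum_{|k|<N}(1-|k|/N)e_k$ is nonnegative and has integral one. Hence $\Pi_Nv=K_N*v$ is positive, preserves integrals and does not increase the $L^1$ norm. It also commutes with differentiation. The discretised operator is $\tL_{\eps,N}=\Pi_N\tL_\eps$. It takes values in the finite-dimensional affine space
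\[
X_N=\Big\{\text{real trigonometric polynomials $h$ of degree less than $N$ with }\int h=1\Big\}.
\]
These are exactly the real functions of integral one in the space $F_N$ of \cite{BFP}.

\subsubsection{Discrete fixed points and their convergence}

\begin{theorem}\label{thm:approx}\leavevmode
\begin{enumerate}
\item For all $\eps\in[0,\eps_0^*]$ and $N\ge1$, the set $B_K$ contains a fixed point of $\tL_{\eps,N}$.
\item There is $\eps^*\in(0,\eps_0^*]$ with the following property. For $\eps\in[0,\eps^*]$, the operator $\tL_\eps$ has exactly one fixed point $h_\eps^*$ in $\cD_1\cap C^1$, and each $\tL_{\eps,N}$ has exactly one fixed point $h_{\eps,N}^*$ in $\cD_1$. They all lie in $B_K$, and
\[
\|h_{\eps,N}^*-h_\eps^*\|_{C^1}\le \frac CN\qquad(N\ge1).
\]
In particular the $W^{1,1}$ error is $O(\log N/N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The two parts are proved in \S\ref{sec:part1} and \S\ref{sec:part2}.
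\end{proof}

\subsubsection{Sequential iteration}

The first algorithm applies $\tL_{\eps,N}$ repeatedly to an initial density.

\begin{theorem}\label{thm:seq}
There is $\gamma\in(0,1)$ such that, for all $\eps\in[0,\eps^*]$, $N\ge1$, $h^0\in B_K$ and $n\ge0$,
\[
\|\tL_{\eps,N}^{\,n}(h^0)-h_{\eps,N}^*\|_{C^1}\le CK\gamma^n .
\]
The same bound therefore holds in $W^{1,1}$.
\end{theorem}
\begin{proof}
This is proved in \S\ref{sec:seq}.
\end{proof}

\subsubsection{Newton's method}

The second algorithm is Newton's method for the equation $h-\tL_{\eps,N}(h)=0$ on $X_N$:
\begin{equation}\label{eq:newton}
h^{n+1}=h^n-\big(I-D_{h^n}\tL_{\eps,N}\big)^{-1}\big(h^n-\tL_{\eps,N}(h^n)\big).
\end{equation}
The derivative and the inverse act on the space $V_N=X_N-1$ of zero-mean polynomials.

\begin{theorem}\label{thm:newton}
For all $\eps\in[0,\eps^*]$ and $N\ge1$ there is a $W^{1,1}$ ball $B'_{K,N}$ in $X_N$, centred at $h_{\eps,N}^*$ and contained in $B_K$, such that the iteration \eqref{eq:newton} is well defined for every $h^0\in B'_{K,N}$ and satisfies
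\[
\|h^n-h_{\eps,N}^*\|_{W^{1,1}}\le 2\,(1/2)^{2^n}\qquad(n\ge0).
\]
\end{theorem}
\begin{proof}
This is proved in Section \ref{sec:newton}.
\end{proof}

\begin{remark}
These statements contain \cite[Theorems 2.1--2.3]{BFP}. Two conventions need comment.
\begin{itemize}
\item In \cite{BFP} one takes $K\ge C_{LY}/(1-\lambda^2)$, where $C_{LY}$ is an unspecified Lasota--Yorke constant. Such a constant can be increased freely, so we may assume $K>M$. The property of $K$ used there is $\tL_\eps(B_K)\subset B_K$. Our proofs also cover every $K\ge1$ with that property: intersect the set $Q$ in \S\ref{sec:part1} and the ball $B'_{K,N}$ with $B_K$.
\item The Newton update in \cite[\S2.2.3]{BFP} is printed with $\Pi_N$ in place of $I$. It has to be read as the identity, since $h_{\eps,N}^*$ is a zero of $\Pi_N-\tL_{\eps,N}$ only if it is constant. The identity is what appears in the resolvent bound and in the implementation \cite[Proposition 4.7 and \S5.6]{BFP}. As in that paper, the size of the Newton neighbourhood may depend on $N$.
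\end{itemize}
\end{remark}

\section{Existence and convergence of the discrete fixed points}\label{sec:proofs}

A zero-mean function $u\in W^{1,1}$ vanishes somewhere. Integrating $u'$ along the two arcs from that zero to any other point gives
\begin{equation}\label{eq:sup}
\|u\|_\infty\le\tfrac12\|u'\|_1 .
\end{equation}

\subsection{Proof of Part 1 of Theorem \ref{thm:approx}}\label{sec:part1}

Let $f\in\cD_1$ and $S=T_{\eps,f}$. Differentiating along the inverse branches of $S$ gives
\begin{equation}\label{eq:deriv}
(\cL_fv)'=\cL_f\big((v/S')'\big),\qquad v\in C^1 .
\end{equation}
We draw two consequences. The first is the usual Lasota--Yorke inequality, for one step only.

\begin{lemma}\label{lem:LY}
There is $A=A(\lambda,C_0)$ such that, for $1\le j\le4$ and $v\in C^j$, we have $\cL_fv\in C^j$ and
\[
\|(\cL_fv)^{(j)}\|_1\le\lambda\|v^{(j)}\|_1+A\|v\|_{W^{j-1,1}} .
\]
\end{lemma}
\begin{proof}
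Applying \eqref{eq:deriv} $j$ times gives $(\cL_fv)^{(j)}=\cL_f\big(v^{(j)}/(S')^j+\sum_{i<j}b_{ij}v^{(i)}\big)$, where the $b_{ij}$ are fixed polynomials in $1/S',S'',\dots,S^{(j+1)}$. Take $L^1$ norms and use \eqref{eq:standing}.
\end{proof}

For the second, put $a=(C_0+1)/(1-\lambda)$ and $\delta=e^{-a}/a$. Since $C_0>1$, we have $a>2$. Consider the convex cone
\[
\cC=\{p\in C^1:|p'|\le ap\}.
\]
Its elements are nonnegative and, by Gr\"onwall's inequality, satisfy $p(x)\le e^ap(y)$ for all $x,y$. Thus
\begin{equation}\label{eq:harnack}
e^{-a}\int p\;\le\;p\;\le\;e^a\int p\qquad(p\in\cC).
\end{equation}

\begin{lemma}\label{lem:cone}
If $p\in\cC$, then $\Pi_Np$, $\cL_fp$ and $\cL_fp-\delta\int p$ all belong to $\cC$.
\end{lemma}
\begin{proof}
First, $|(\Pi_Np)'|\le\Pi_N|p'|\le a\Pi_Np$. Next, \eqref{eq:standing} and \eqref{eq:deriv} give
\[
|(\cL_fp)'|\le\cL_f(\lambda|p'|+C_0p)\le(\lambda a+C_0)\cL_fp=(a-1)\cL_fp .
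\]
So $\cL_fp\in\cC$, and \eqref{eq:harnack} gives $\cL_fp\ge a\delta\int p$. The right-hand side above is therefore at most $a(\cL_fp-\delta\int p)$, which is the last claim.
\end{proof}

By the duality formula for $\cL_h$,
\begin{equation}\label{eq:formula}
\tL_{\eps,N}(h)(x)=\int K_N\big(x-T_{\eps,h}(y)\big)\,h(y)\,dy .
\end{equation}
Here $K_N$ is a trigonometric polynomial and $T_{\eps,h}(y)$ is affine in $h$. Differentiation under the integral shows that \eqref{eq:formula} defines a $C^\infty$ map from $X_N$ to itself.

The set $Q=\cC\cap X_N$ is convex and closed, is bounded by \eqref{eq:harnack}, and contains the function $1$. By Lemma \ref{lem:cone}, $\tL_{\eps,N}$ maps $Q$ into itself. Brouwer's theorem gives a fixed point $h_N\in Q$.

Put $v_N=\tL_\eps(h_N)\in C^4$. Since $h_N=\Pi_Nv_N$, we have $\|h_N^{(j)}\|_1\le\|v_N^{(j)}\|_1$ for $0\le j\le4$. Lemma \ref{lem:LY} then gives $(1-\lambda)\|v_N^{(j)}\|_1\le A\|v_N\|_{W^{j-1,1}}$ for $1\le j\le4$. Starting from $\|v_N\|_1=1$, we obtain
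\begin{equation}\label{eq:apriori}
\|h_N\|_{W^{4,1}}\le\|v_N\|_{W^{4,1}}\le M:=\Big(1+\frac A{1-\lambda}\Big)^4 .
\end{equation}
Hence $h_N\in B_K$, and Part 1 follows.\qed

\subsection{Proof of Part 2 of Theorem \ref{thm:approx}}\label{sec:part2}

On $V=\{u\in C^1:\int u=0\}$ define
\[
\|u\|_*=\inf\Big\{\int p\;:\;u=p-q,\ \ p,q\in\cC\Big\}.
\]
Note that $\int p=\int q$ in every such decomposition.

\begin{lemma}\label{lem:norm}
The function $\|\cdot\|_*$ is a norm. For $u\in V$, $f\in\cD_1$ and $N\ge1$:
\begin{enumerate}
\item $\|u\|_*\le\|u'\|_\infty$ and $\|u\|_{C^1}\le2(1+a)e^a\|u\|_*$;
\item $\|\Pi_Nu\|_*\le\|u\|_*$ and $\|\cL_fu\|_*\le(1-\delta)\|u\|_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\|u'\|_\infty$. By \eqref{eq:sup}, $a(m+u)\ge am/2\ge|u'|$. So $u=(m+u)-m$ is an admissible decomposition, and $\|u\|_*\le m$. Conversely, any admissible decomposition $u=p-q$ gives $|u|\le p+q$ and $|u'|\le a(p+q)$, so \eqref{eq:harnack} completes item 1. Homogeneity and the triangle inequality hold because $\cC$ is a convex cone. For item 2, the decompositions
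\[
\Pi_Nu=\Pi_Np-\Pi_Nq,\qquad
\cL_fu=\Big(\cL_fp-\delta\int p\Big)-\Big(\cL_fq-\delta\int q\Big)
\]
are admissible by Lemma \ref{lem:cone}. Their masses are $\int p$ and $(1-\delta)\int p$.
\end{proof}

Weak coupling uses up at most half of this contraction. Set $\gamma=1-\delta/2$.

\begin{lemma}\label{lem:key}
There is $\eps^*\in(0,\eps_0^*]$ such that, for all $\eps\in[0,\eps^*]$, $N\ge1$ and $f\in\cD_1\cap C^1$,
\[
\|\tL_\eps(f)-\tL_\eps(h_N)\|_*\le\gamma\|f-h_N\|_* .
\]
\end{lemma}
\begin{proof}
Write $h=h_N$ and split
\[
\tL_\eps(f)-\tL_\eps(h)=\cL_f(f-h)+z,\qquad z=(\cL_f-\cL_h)h\in V .
\]
For $t\in[0,1]$ let $f_t=h+t(f-h)\in\cD_1$. Then $T_{\eps,f_t}=T_{\eps,h}+tw$, where
\[
w(x)=\eps\int g(T(x),y)(f-h)(y)\,dy,\qquad \|w\|_{C^3}\le C\eps\|f-h\|_1 .
\]
For $\varphi\in C^\infty(\mathbb S^1)$, duality and integration by parts give
\begin{align*}
-\int\varphi z'\,dx&=\int\big(\varphi'\circ T_{\eps,f}-\varphi'\circ T_{\eps,h}\big)h\,dx\\
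&=\int_0^1\!\!\int(\varphi''\circ T_{\eps,f_t})\,wh\,dx\,dt
=\int_0^1\!\!\int\varphi\,\big(\cL_{f_t}(wh)\big)''\,dx\,dt .
\end{align*}
Take the supremum over $\|\varphi\|_1\le1$, and use \eqref{eq:sup}, Lemma \ref{lem:LY} and \eqref{eq:apriori} in turn:
\[
\|z'\|_\infty\le\sup_t\|(\cL_{f_t}(wh))''\|_\infty
\le\sup_t\|(\cL_{f_t}(wh))'''\|_1
\le C\|wh\|_{W^{3,1}}\le C\eps\|f-h\|_1 .
\]
Lemma \ref{lem:norm} now gives $\|\tL_\eps(f)-\tL_\eps(h)\|_*\le(1-\delta+C\eps)\|f-h\|_*$. Choose $\eps^*$ so that $C\eps^*\le\delta/2$.
\end{proof}

From now on $\eps\le\eps^*$. Since $\Pi_N$ does not increase $\|\cdot\|_*$, Lemma \ref{lem:key} implies
\begin{equation}\label{eq:contract}
\|\tL_{\eps,N}(f)-h_N\|_*\le\gamma\|f-h_N\|_*\qquad(f\in\cD_1\cap C^1).
\end{equation}
A fixed point of $\tL_{\eps,N}$ in $\cD_1$ is a trigonometric polynomial, so \eqref{eq:contract} forces it to equal $h_N$. Thus $h_{\eps,N}^*=h_N$ is unique.

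Next, $h_N$ is almost fixed by $\tL_\eps$. Indeed $\tL_\eps(h_N)-h_N=(I-\Pi_N)v_N$. The operator $I-\Pi_N$ multiplies the $k$th Fourier coefficient by $\min\{|k|/N,1\}$, and $|\hat v_N(k)|\le M(2\pi k)^{-4}$ for $k\ne0$ by \eqref{eq:apriori}. Therefore
\begin{equation}\label{eq:residual}
\|\tL_\eps(h_N)-h_N\|_*\le\|((I-\Pi_N)v_N)'\|_\infty
\le\sum_{k\ne0}2\pi|k|\,\frac{|k|}N\,\frac M{(2\pi k)^4}\le\frac MN .
\end{equation}
For $f\in\cD_1\cap C^1$, write $f-h_N$ as the sum of $f-\tL_\eps(f)$, $\tL_\eps(f)-\tL_\eps(h_N)$ and $\tL_\eps(h_N)-h_N$. Lemma \ref{lem:key} and \eqref{eq:residual} give
\begin{equation}\label{eq:palais}
(1-\gamma)\|f-h_N\|_*\le\|f-\tL_\eps(f)\|_*+\frac MN .
\end{equation}

For $f=h_{N'}$ the right-hand side is at most $M/N'+M/N$. So $(h_N)$ is Cauchy in $C^1$ and has a limit $h_\eps^*\in\cD_1\cap C^1$. By Lemma \ref{lem:key}, $\tL_\eps(h_N)\to\tL_\eps(h_\eps^*)$, and \eqref{eq:residual} shows that $h_\eps^*$ is fixed by $\tL_\eps$. By \eqref{eq:sup} and \eqref{eq:apriori}, $(h_N)$ is bounded in $C^3$. The Arzel\`a--Ascoli theorem then gives convergence in $C^2$, so $h_\eps^*\in B_K$.

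Finally, if $f\in\cD_1\cap C^1$ is any fixed point of $\tL_\eps$, then \eqref{eq:palais} and Lemma \ref{lem:norm} give $\|f-h_N\|_{C^1}\le C/N$ for all $N$. This proves both that $f=h_\eps^*$ and the stated rate.\qed

\begin{remark}
The rate is optimal, even in $L^1$, unless $h_\eps^*\equiv1$. This reflects the classical saturation of Fej\'er means. Pick $k\ne0$ with $\hat h_\eps^*(k)\ne0$. The $k$th Fourier coefficient of $\tL_\eps(h)$ is $\ell(h)=\int(e_{-k}\circ T_{\eps,h})h$, which is Lipschitz on $\cD_1$ for the $L^1$ norm. For $N>|k|$, the two fixed-point equations give
\[
\frac{|k|}N\,\hat h_\eps^*(k)=\Big(1-\frac{|k|}N\Big)\big(\ell(h_N)-\ell(h_\eps^*)\big)-\big(\hat h_N(k)-\hat h_\eps^*(k)\big).
\]
Hence $\|h_N-h_\eps^*\|_1\ge c/N$ for some $c>0$ independent of $N$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:seq}}\label{sec:seq}

Let $h^0\in B_K\subset\cD_1\cap C^1$. By Lemma \ref{lem:norm} and \eqref{eq:sup},
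\[
\|h^0-h_N\|_*\le\|(h^0-h_N)'\|_\infty\le\tfrac12\|(h^0-h_N)''\|_1\le K .
\]
Iterating \eqref{eq:contract} gives $\|\tL_{\eps,N}^{\,n}(h^0)-h_N\|_*\le K\gamma^n$, and Lemma \ref{lem:norm} converts this into the $C^1$ bound.\qed

\section{Convergence of the Newton iteration}\label{sec:newton}

We know from \eqref{eq:formula} that $\tL_{\eps,N}$ is a smooth self-map of $X_N$. Write $D_h:V_N\to V_N$ for its derivative at $h$. Once $I-D_{h_N}$ is shown to be invertible, the classical argument for Newton's method applies.

\begin{proof}[Proof of Theorem \ref{thm:newton}]
We have $h_N\ge e^{-a}$ by \eqref{eq:harnack}, and $\|h_N\|_{W^{2,1}}\le M<K$. As $X_N$ is finite-dimensional, $B_K$ contains a neighbourhood of $h_N$ in $X_N$. For $u\in V_N$ and small $t>0$ we may therefore put $f=h_N+tu$ in \eqref{eq:contract}. Dividing by $t$ and letting $t\to0$ gives
\[
\|D_{h_N}u\|_*\le\gamma\|u\|_* .
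\]
Thus $I-D_{h_N}$ is invertible on $V_N$.

Let $\|\cdot\|$ denote the $W^{1,1}$ norm on $V_N$ and the associated operator norm. By smoothness there are constants $\Lambda,H$ and a closed ball $B'_{K,N}\subset B_K\cap X_N$, with centre $h_N$ and radius $r>0$, on which $I-D_h$ is invertible and
\[
\|(I-D_h)^{-1}\|\le\Lambda,\qquad\|D_h-D_f\|\le H\|h-f\| .
\]
Decrease $r$ so that $r\le1$ and $\Lambda Hr\le1$. Put $u^n=h^n-h_N$. If $h^n\in B'_{K,N}$, then \eqref{eq:newton} defines $h^{n+1}$, and
\begin{equation}\label{eq:error}
(I-D_{h^n})u^{n+1}=\tL_{\eps,N}(h^n)-\tL_{\eps,N}(h_N)-D_{h^n}u^n
=\int_0^1\big(D_{h_N+tu^n}-D_{h^n}\big)u^n\,dt .
\end{equation}
Consequently
\[
\|u^{n+1}\|\le\frac{\Lambda H}2\|u^n\|^2\le\frac{\|u^n\|^2}{2r}.
\]
The iterates thus stay in $B'_{K,N}$, and the numbers $s_n=\|u^n\|/(2r)$ satisfy $s_0\le1/2$ and $s_{n+1}\le s_n^2$. Hence $\|u^n\|\le2r\,(1/2)^{2^n}\le2\,(1/2)^{2^n}$.
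\end{proof}

\begin{remark}
The neighbourhood in \cite[Theorem 4.1]{BFP} is chosen through the conditions $\|(I-D_h)^{-1}\|\le\Lambda$ and $\|D_h-D_f\|\le1/(4\Lambda)$. Any ball about $h_N$ in $X_N$ on which they hold also lies in the basin of quadratic convergence. Indeed, by \eqref{eq:error} the error shrinks by a factor of at least $4$ at each step, so the iterates enter $B'_{K,N}$ after a bounded number of steps.
\end{remark}

\end{document}
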